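\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\widehat{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dft}{\delta_{\mathit{ftot}}}
\newcommand{\dBN}{\delta_{\mathit{BN}}}
\newcommand{\sBN}{s^{\mathit{BN}}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\cb}{\mathbf{b}}
\newcommand{\SSS}{Sarkar-Seed-Szab\'o}

\title[Annular Sarkar-Seed-Szab\'o invariants]{Annular Sarkar-Seed-Szab\'o invariants from the Bar-Natan complex}
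\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Truong and Zhang defined a two-parameter family $s_{r,t}$ of annular link invariants from the \SSS\ complex. We give a new proof of their main theorem by showing that a filtered change of basis turns the \SSS\ differential into the Bar-Natan differential. Thus $s_{r,t}$ is $1-r$ times an annular Rasmussen invariant over $\F_2$, and its properties follow from Rasmussen's arguments. The annular filtration comes from a single Euler characteristic count.
\end{abstract}
\maketitle

\section{Introduction}

Rasmussen's concordance invariant \cite{Ras} records the quantum filtration level of a canonical class in Lee's deformation \cite{Lee} of Khovanov homology \cite{Kho}. Over $\F_2$ one uses Bar-Natan's deformation instead \cite{BN,Tur,MTV}. Two later families of invariants bring in a second filtration:
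\begin{itemize}
\item the invariants $d_t$ of Grigsby, Licata and Wehrli \cite{GLW} use the annular filtration on Lee's complex;
\item the invariants $s^{\mathcal U}$ of Sarkar, Seed and Szab\'o \cite{SSS} use the homological filtration on a complex that combines Bar-Natan's differential with Szab\'o's higher differentials \cite{Sz}.
\end{itemize}
Truong and Zhang put all three filtrations on the \SSS\ complex and extracted numbers $s_{r,t}$. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{TZ}}]\label{thm:main}
Let $(L,o)$ be an oriented annular link and let $r,t\in[0,1]$.
\begin{enumerate}
\item The number $s_{r,t}(L,o)$ depends only on the oriented annular isotopy class.
\item If $L$ is a knot, then $s_{0,0}(L,o)=s_{\F_2}(L)-1$.
\item The function $s_{r,t}(L,o)$ is piecewise linear in each of $r$ and $t$.
\item If $L$ has wrapping number $\omega$, and $r,t_0\in[0,1)$, then
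\[
-\frac1{1-r}\lim_{t\to t_0^+}\frac{s_{r,t}(L,o)-s_{r,t_0}(L,o)}{t-t_0}\in\{-\omega,-\omega+2,\dots,\omega\}.
\]
\item Let $F$ be an oriented cobordism between nonempty links $(L,o)$ and $(L',o')$, with $a_0$ annular births and deaths, $a_1$ saddles, and $b_0$ non-annular births and deaths. If every component of $F$ meets $L$, then
\[
s_{r,t}(L,o)-s_{r,t}(L',o')\le (r-1)\bigl(a_0-a_1+b_0(1-t)\bigr).
\]
If every component also meets $L'$, the same bound holds for the absolute value.
\item The number $s_{r,t}(L,o)$ is invariant under annular concordance.
\end{enumerate}
\end{theorem}

The expression in (4) is undefined at $r=1$ and at $t_0=1$, and the version in the body of \cite{TZ} excludes these values as we do.

The proof in \cite{TZ} stays inside the \SSS\ complex. It finds the annular degree of each type of differential for each position of two basepoints, and follows the filtration through the cancellations that prove Reidemeister invariance in \cite{SSS}. It also draws on the cobordism maps and the invariants $s^{\mathcal U}$ of that paper. We replace all of this by one statement about one diagram.

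\begin{theorem}\label{thm:compare}
Let $\CC$ be the Khovanov chain group of an annular diagram, with \SSS\ differential $\dft$ and Bar-Natan differential $\dBN$. There is a linear automorphism $\Phi$ of $\CC$ such that
\[
\Phi\,\dft=\dBN\,\Phi .
\]
The map $\Phi+1$ strictly raises $\gr_h$ and does not lower $\gr_q$ or $\gr_q-\gr_k$. For each edge $p$ of the diagram, it preserves the span of the generators labeled $x_-$ on $p$.
\end{theorem}

It follows that $s_{r,t}=(1-r)\sBN_t$, where $\sBN_t$ is the Bar-Natan analogue of $d_t$. Theorem~\ref{thm:main} then takes about a page. From \cite{Sz,SSS} we use only the definition of the differential and the fact that it squares to zero. We use no result of \cite{TZ}.

The idea behind Theorem~\ref{thm:compare} is to regard the labels $x_+$ and $x_-$ as the two cells of a circle, and to subdivide that circle into two arcs and two points. A reflection exchanges the arcs, so they cancel. The two points remain, and they behave like Bar-Natan's two idempotents.

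Theorem~\ref{thm:compare} is, to our knowledge, new. Its proof borrows two familiar ideas. One is localization to the fixed points of an involution; an equivariant origin for their complex is proposed by Sarkar, Seed and Szab\'o in the introduction of \cite{SSS}. The other is the use of contractibility of the cube to remove a cocycle, as for the edge assignments of \cite{ORS}. The maps $\eta_c$ below are Szab\'o's edge homotopies, and the small auxiliary circle in Lemma~\ref{lem:complex} is the usual device for defining a basepoint action. Section~\ref{sec:cob} adapts the arguments of \cite{Ras,GLW}.

\section{Background}

We work over $\F_2$ and write $[A,B]=AB+BA$.

\subsection{Annular links and cobordisms}

Annular links are drawn on $S^2\setminus\{\mathbb X,\mathbb O\}$. A circle is \emph{nontrivial} if it separates the two basepoints. The \emph{wrapping number} of a link is the least number of points in which one of its diagrams meets an arc from $\mathbb X$ to $\mathbb O$.

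A cobordism is presented by a movie. The \emph{annular} moves are isotopies, Reidemeister moves, saddles, births and deaths in disks that miss the basepoints. The \emph{non-annular} moves are births and deaths of a small circle around a basepoint. A strand passing over a basepoint counts as such a birth followed by a saddle. An annular concordance is a concordance with only annular moves.

\subsection{Khovanov chains and the Bar-Natan differential}\label{sec:BN}

Let $\D$ be an oriented diagram with $n=n_++n_-$ crossings, and fix a checkerboard shading. For a set $u$ of crossings, let $\D_u$ be the resolution in which exactly the crossings of $u$ are $1$-resolved. A \emph{generator} of $\CC$ is a resolution with a label $x_+$ or $x_-$ on each circle. We also regard the labels as lying on the edges of $\D$, a crossingless component being one edge. Counting $x_\pm$ as the sign $\pm1$, put
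\[
\gr_h=|u|-n_-,\qquad
\gr_q=|u|+n_+-2n_-+\sum_{\text{all circles}}\text{sign},\qquad
\gr_k=\sum_{\text{nontrivial circles}}\text{sign},
\]
and $\gr_{r,t}=r\,\gr_h+(1-r)(\gr_q-t\,\gr_k)$. The grading of a chain is the least grading of its terms. The grading of a homology class is the greatest grading of a representative. A linear map is \emph{filtered} if it lowers none of $\gr_h$, $\gr_q$ and $\gr_q-\gr_k$. It then does not lower their convex combination $\gr_{r,t}$.

For $u\subseteq v$, the circles of $\D_u$ together with the surgery arcs at $v\setminus u$ form a \emph{configuration}, whose \emph{index} is the number of arcs. Its \emph{starting} circles are those of $\D_u$, and its \emph{ending} circles are those of $\D_v$. A circle that meets no arc is a component of index $0$.

The Bar-Natan complex is simplest in the basis of \emph{colors} $\ca=x_-$ and $\cb=x_++x_-$. Define $\Sigma_{u,v}$ on a colored resolution $\D_u$ as follows. If each crossing of $v\setminus u$ is monochrome, perform the surgeries and keep the colors of the edges. Otherwise the result is zero. Then
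\[
\Sigma_{v,w}\Sigma_{u,v}=\Sigma_{u,w},\qquad \dBN=\sum_{|v\setminus u|=1}\Sigma_{u,v}.
\]
The complex is a direct sum over colorings of the edges. A summand with a monochrome crossing is the cone of an isomorphism, so it is acyclic. Each other nonzero summand is spanned by a single chain $g(o)$, where $o$ is an orientation of the link. This chain is the oriented resolution, with an edge colored $\ca$ exactly when the shaded region lies on its left. So the classes $[g(o)]$ form a basis of the homology \cite{Tur,BM}.

Exchanging $\ca$ and $\cb$ gives a chain automorphism $\iota$. It fixes $x_+$ and sends $x_-$ to $x_-+x_+$, so it is filtered. It exchanges $g(o)$ and $g(-o)$, as does a change of shading. Hence
\[
\sBN_t(L,o)=(\gr_q-t\,\gr_k)\bigl([g(o)]\bigr),\qquad [g(o)]\in H(\CC,\dBN),
\]
does not depend on the shading.

\subsection{Szab\'o's differential and its perturbation}

Orient the surgery arcs arbitrarily. Szab\'o's differential $d=d_1+d_2+\cdots$ is a sum over configurations with exactly one component of positive index, and it is the identity on the other circles. On that component its terms are of five types \cite[Sections 3--4]{Sz}, \cite[Definition 2.6]{SSS}. Call a set of edges a \emph{circuit} if it is a circle of some resolution. We need only the following description.
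\begin{itemize}
\item In types A and C, all starting and ending circles are labeled $x_+$. In types B and D they are all labeled $x_-$, and each starting circle carries at least two ends of arcs. We write $d^0$ for the sum of the terms of these four types.
\item In type E, the edges whose label changes form a circuit, the \emph{core}, which goes from $x_+$ to $x_-$. Each arc either splits a circle labeled $x_+$ off the core or merges a circle labeled $x_-$ into it, and these circles are distinct. Such a configuration contributes exactly when its arcs are suitably oriented.
\end{itemize}
The orientation rule prescribes, up to reversing all arcs at once, whether each merging arc and the dual of each splitting arc points toward the core or away from it. The prescription depends only on whether the arc merges or splits and on its side of the core, which the shading records. In each resolution of each crossing, exactly one of the two strands would meet the prescription if it lay on the core. Call that strand \emph{upper} and the other \emph{lower}. The rule then says that \emph{the core is upper at all the crossings involved, or lower at all of them}. Reversing an arc exchanges the two names at its crossing.

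For a crossing $c$, let $\eta_c$ change the $0$-resolution at $c$ to the $1$-resolution, keeping the edge labels, if this merges two circles labeled $x_-$ or splits a circle labeled $x_+$. Otherwise $\eta_c$ is zero. These maps commute and square to zero. For a set $J$ of crossings put
\[
P_J=\prod_{c\in J}(1+\eta_c),
\]
and write $P$ when $J$ contains all crossings. The $P_J$ are commuting involutions. The nonzero terms of products of the $\eta_c$ are the disjoint unions of trees and dual trees that define the maps $h_i$ of \cite[Definition 3.2]{SSS}. Therefore
\[
\dft=\sum_i(d_i+h_i)=d+P+1 .
\]
By \cite[Section 6]{Sz} and \cite[Section 3]{SSS}, the map $\sum_i W^{i-1}(d_i+Hh_i)$ squares to zero over $\F_2[H,W]$. Setting $W=1$ gives the first two identities below, and their label-preserving parts are the last two:
\begin{equation}\label{eq:input}
d^2=0,\qquad [d,P]=0,\qquad (d^0)^2=0,\qquad [d^0,P]=0 .
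\end{equation}

\begin{definition}\label{def:s}
The invariant $s_{r,t}(L,o)$ is $\gr_{r,t}$ of the canonical class $[g(o)]\in H(\CC,\dft)$.
\end{definition}

The notation needs a word of explanation, because $g(o)$ need not be a cycle for $\dft$. (Consider $h_2$ on two disjoint positive Hopf diagrams.) The canonical class is that of a cycle $g(o)+z$, where the terms of $z$ have $\gr_h>0$ and carry $x_-$ on every edge that $g(o)$ colors $\ca$. We show in Corollary~\ref{cor:formula} that such cycles exist and are all homologous. In particular, when $g(o)$ is a cycle, the canonical class is its class.

\section{The annular invariants}

\subsection{The annular filtration}

Put signs on the starting and ending circles of a connected configuration. Call this assignment \emph{extreme} if every starting circle is positive and every ending circle is negative.

\begin{lemma}\label{lem:euler}
If the signs on a connected configuration are not extreme, then passing from its start to its end lowers neither $\gr_q$ nor $\gr_q-\gr_k$.
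\end{lemma}

\begin{proof}
Let $i\geq0$ be the index. The trace of the surgeries is a connected surface of Euler characteristic $-i$, so it has $m\le i+2$ boundary circles. The change in $\gr_q$ is $i$ plus a term $\pm1$ for each of these circles. At least one term is $+1$, so the change is at least $i+2-m\ge0$.

The change in $\gr_q-\gr_k$ is the same sum with the nontrivial circles omitted. Their number is even, since surgery preserves the mod $2$ homology class in the annulus. So either nothing is omitted, or at most $m-2\le i$ terms $\pm1$ remain.
\end{proof}

No term of a saddle map, of $\eta_c$ or of $d$ is extreme. Hence $\Sigma_{u,v}$, $\dBN$ and $\dft$ are filtered.

\subsection{A complex with four labels}

Define $\CH$ like $\CC$, but with four labels $e_j$, $j\in\Z/4$. Call $x_+,e_1,e_3$ \emph{odd} and $x_-,e_0,e_2$ \emph{even}. The maps $d^0$ and $\eta_c$, and hence $P_J$, carry over to $\CH$: the circles involved must share one label, which is kept, and which is treated as $x_+$ if odd and as $x_-$ if even. On $\CH$ we have $P=\prod_jP^{(j)}$, where $P^{(j)}$ uses only the circles labeled $e_j$. Operators that use disjoint sets of labels act on different circles and therefore commute. So \eqref{eq:input} gives $(d^0)^2=0$ and $[d^0,P^{(j)}]=0$ on $\CH$.

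Let $Z$ be a circuit. Let $Z^+$ (respectively $Z^-$) be the set of crossings where $Z$ contains exactly two of the four edge ends, and these form an upper (respectively lower) strand. Let $X_Z^\pm$ vanish on a generator unless $Z$ is one of its circles and has an odd label. In that case it changes this label from $x_+$ to $x_-$, or from $e_j$ to $e_{j\pm1}$. On both $\CC$ and $\CH$ put
\[
T_Z^\pm=P_{Z^\pm}\,X_Z^\pm\,P_{Z^\pm},\qquad T^\pm=\sum_ZT_Z^\pm .
\]
The right-hand factor splits circles off the core $Z$, and the left-hand factor merges circles into it. So on $\CC$ the terms of positive index in $T^++T^-$ are exactly those of type E, while the terms of index $0$ cancel. That is,
\[
d=d^0+T^++T^- .
\]
Define $\hat d$ on $\CH$ by the same formula. Its part of index $0$, denoted $\partial$, is the sum over odd circles of the map replacing the label by $e_0+e_2$. Let $\rho$ be the involution of $\CH$ that exchanges $e_1$ and $e_3$ on all circles.

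\begin{lemma}\label{lem:complex}
We have $\hat d^{\,2}=0$ and $[\hat d,\rho P]=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $[T_Z^+,T_{Z'}^-]=0$ on both spaces.}
If $c\notin Z^+\cup Z^-$, then $\eta_c$ commutes with $X_Z^\pm$. This is clear if $Z$ misses $c$. If $Z$ contains all four ends at $c$, both products vanish, since $\eta_c$ can neither split an even circle nor merge two odd ones. Consequently
\begin{equation}\label{eq:conj}
T_Z^\pm=P_J\,X_Z^\pm\,P_J\qquad\text{whenever $J$ contains $Z^\pm$ and misses $Z^\mp$.}
\end{equation}
If $Z$ and $Z'$ share an edge, both products of $T_Z^+$ and $T^-_{Z'}$ vanish. If they are disjoint, then at any crossing they both meet, one is upper and the other lower. So $J=Z^+\cup(Z')^-$ serves in \eqref{eq:conj} for both maps, and $X_Z^+$ commutes with $X_{Z'}^-$.

\emph{Step 2: $(d^0+T^\pm)^2=0$ on $\CC$.}
We treat $T^+$; the other case is symmetric. Fix an edge $p$ and put $T_p=\sum_{Z\ni p}T_Z^+$. Add a kink on $p$ whose $0$-resolution has a small extra circle, and orient the new arc so that the strand on $p$ is upper. Label the small circle $x_-$. It carries only one end of an arc, so every term of Szab\'o's differential that uses the new arc has type E, and these terms add up to $T_p$. The identity $d^2=0$ for the new diagram therefore gives $[d,T_p]=0$. By Step 1, $[d^0+T^+,T_p]=0$.

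This last commutator is exactly the part of $(d^0+T^+)^2$ that changes the label on $p$. Since $p$ was arbitrary, only the label-preserving part $(d^0)^2=0$ remains.

\emph{Step 3.}
On $\CH$, write $d^0+T^+$ as the sum of its part using the labels $e_1,e_2$ and its part using $e_3,e_0$. The two parts commute. Each squares to zero, because reading its odd label as $x_+$ and the other three labels as $x_-$ turns a matrix entry of its square into one from Step 2. The same holds for $d^0+T^-$, with the pairs $e_1,e_0$ and $e_3,e_2$. Hence
\[
\hat d^{\,2}=(d^0+T^+)^2+(d^0+T^-)^2+(d^0)^2+[T^+,T^-]=0 .
\]
Finally, $\rho$ commutes with $d^0$ and the $\eta_c$, and it conjugates $X_Z^+$ to $X_Z^-$. By \eqref{eq:conj}, conjugation by $\rho P$ exchanges $T_Z^+$ and $T_Z^-$. It fixes $d^0$, so it fixes $\hat d$.
\end{proof}

Next we define a subdivision map $f\colon\CC\to\CH$. For a generator $y$, let $f(y)$ be the sum of all generators obtained in the following way.
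\begin{itemize}
\item Choose a set of $0$-resolved crossings, possibly empty, whose successive surgeries all split circles labeled $x_+$, and perform them.
\item Replace each $x_-$ by $e_2$ and each $x_+$ by $e_1$ or $e_3$, so that at every chosen crossing the upper strand has $e_1$ and the lower strand has $e_3$.
\end{itemize}
Whether a set of surgeries consists of splits does not depend on their order, as one sees by counting circles.

\begin{lemma}\label{lem:f}
We have $\hat d f=fd$ and $\rho Pf=fP$.
\end{lemma}

\begin{proof}
Let $\lambda\colon\CH\to\CC$ act on each circle by $e_1\mapsto x_+$, $e_2\mapsto x_-$ and $e_0,e_3\mapsto0$. Then $\lambda f=1$. We claim that a linear map $\Xi\colon\CC\to\CH$ must vanish if
\[
\hat d\,\Xi=\Xi d,\qquad \text{no term of $\Xi$ has a label $e_0$},\qquad \lambda\Xi=0 .
\]
Let $\Xi'$ be the part of $\Xi$ of lowest homological degree. Since $d$ raises $\gr_h$, we have $\partial\Xi'=0$. The coefficients of the generators with exactly one $e_0$ in this equation show that a coefficient of $\Xi'$ is unchanged when one label $e_3$ is replaced by $e_1$. As $\lambda\Xi'=0$, all the coefficients vanish. This proves the claim.

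Take first $\Xi=\hat df+fd$. The first condition follows from $\hat d^{\,2}=0=d^2$.

A label $e_0$ can arise only on a core $Z$, either from $e_1$ by $T_Z^-f$ or from $e_3$ by $T_Z^+f$. No merges occur, because $f$ produces no $e_0$. Each of these two contributions is the sum over all ways of splitting the $x_+$ circles and labeling the pieces, so that $Z$ is a circle labeled $e_0$, the other pieces are odd, and the (upper, lower) labels at each split crossing are
\[
(e_1,e_3),\qquad (e_1,e_0)\qquad\text{or}\qquad (e_0,e_3).
\]
Indeed, in the first contribution $T_Z^-$ performs the splits of the second kind and $f$ performs the rest. In the second, $T_Z^+$ performs those of the third kind and $f$ the rest. So the two contributions cancel.

It remains to show that $\lambda\hat df=d$. The unique term of $f(y)$ without $e_3$ contributes $(d^0+T^+)y$. Any other term contributes only if its edges labeled $e_3$ form a single circle $Z$, which $T_Z^-$ turns into $e_2$. In such terms $f$ has performed the splits along $Z^-$, and $T_Z^-$ then performs the merges along $Z^-$. Together they give $T_Z^-y$. Hence $\hat df=fd$.

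Now take $\Xi=\rho Pf+fP$. It satisfies the first condition by Lemma~\ref{lem:complex}, and it involves no $e_0$. Only the unique term of $f(y)$ without $e_1$ contributes to $\lambda\rho Pf(y)$, and it gives $Py$. So $\lambda\Xi=0$, and $\Xi=0$.
\end{proof}

\subsection{Comparison with the Bar-Natan complex}

Give $\CH$ the gradings of Section~\ref{sec:BN}, using on each circle the \emph{signed basis} in which $e_1$, $e_3$ and $e_0+e_2$ are positive and $e_2$ is negative. To obtain a filtered differential we conjugate by the involution $P^{(0)}$:
\[
\hat\delta=P^{(0)}(\hat d+\rho P+1)P^{(0)}=d^0+P^{(0)}(T^++T^-)P^{(0)}+\rho P+1 .
\]
By Lemma~\ref{lem:complex}, $\hat\delta^2=0$. Since $f$ produces no $e_0$, we have $P^{(0)}f=f$, and Lemma~\ref{lem:f} gives $\hat\delta f=f\dft$.

\begin{lemma}\label{lem:filtered}
The maps $f$ and $\hat\delta$ are filtered.
\end{lemma}

\begin{proof}
The maps $f$ and $\rho$ keep the sign of every edge, so Lemma~\ref{lem:euler} applies to each component of each of their terms. It remains to show that $d^0$, $\eta_c$ and $P^{(0)}(T^++T^-)P^{(0)}$ have no extreme entries on a connected configuration.

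Let $\tau$ exchange $e_0$ and $e_2$ on all circles. It fixes every tensor of positive basis vectors, and it permutes freely the labelings by even labels only. The coefficient of the all-negative tensor in a chain is the sum of the coefficients of these even labelings. So it is enough that the terms with only even ending labels commute with $\tau$, for then this sum vanishes on every all-positive input.

This is clear for $d^0$ and $\eta_c$. For the third map, a term with a split has an odd ending label, so we need only consider terms without splits. Conjugation by $P^{(0)}$ does not affect a core that goes to $e_2$. For a core that goes to $e_0$, it multiplies on the left by $P_{Z^+\cup Z^-}$, so the merges along $Z^\pm$ become merges along $Z^\mp$. The terms without splits therefore add up to
\[
P_{Z^+}(X_Z^++X_Z^-)\ \text{ on a core labeled $e_1$},\qquad
P_{Z^-}(X_Z^++X_Z^-)\ \text{ on a core labeled $e_3$}.
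\]
Both commute with $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $Q\subset\CH$ be the subcomplex spanned by the even labelings. Identify it with $\CC$ by $e_2=\ca$ and $e_0=\cb$, so that $x_-=e_2$ and $x_+=e_0+e_2$. This preserves the gradings.

\emph{Step 1: retract $\CH$ onto $Q$.}
The part of $\hat\delta$ that preserves $\gr_h$ is $\delta_0=\partial+\rho+1$. It keeps the resolution and the sign of each circle. So $(\CH,\delta_0)$ is a direct sum of blocks $B_y$, one for each generator $y$ of $\CC$, and $B_y\cap Q$ is spanned by $y$. Filter $B_y/\langle y\rangle$ by the number of odd labels. The associated graded differential is $\rho+1$, and $\rho$ permutes the basis freely, so this quotient is acyclic. Lifting a contraction of it, we obtain a map $\kappa$ that preserves the blocks and vanishes on $Q$, such that
\[
\pi=1+[\delta_0,\kappa]
\]
has image in $Q$. Since $\delta_0$ vanishes on $Q$, the map $\pi$ is the identity on $Q$, and $\pi\delta_0=\delta_0\pi=0$.

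The part $f_0$ of $f$ of index $0$ replaces each $x_+$ by $e_1+e_3$. If $w$ is a $\rho$-invariant $\partial$-cycle, then
\[
\delta_0(e_1\otimes w)=(e_0+e_2)\otimes w+(e_1+e_3)\otimes w .
\]
Applying this to one circle at a time shows that $f_0(y)+y$ is a $\delta_0$-boundary. Thus $\pi f_0=1$.

Now $\Theta=1+[\hat\delta,\kappa]$ is a filtered chain map that preserves $Q$, and $\Theta+\pi$ strictly raises $\gr_h$. So $\Theta$ strictly raises $\gr_h$ on $\CH/Q$, and $\Theta^{n+1}$ has image in $Q$. We obtain a filtered chain map
\[
\Theta^{n+1}f\colon(\CC,\dft)\to(Q,\hat\delta),
\]
whose $\gr_h$-preserving part is $\pi f_0=1$.

\emph{Step 2: identify $Q$.}
On $Q$ we have $\hat\delta=d^0+P+1$, and these maps treat the two colors alike. Hence
\[
\hat\delta|_Q=\sum_{u\subsetneq v}\alpha_{u,v}\,\Sigma_{u,v},
\]
where $\alpha_{u,v}\in\F_2$ is the coefficient of $\dft$ between the generators at $u$ and $v$ labeled entirely by $x_-$. Regard $\alpha$ as a function on the faces of the cube $[0,1]^n$. It equals $1$ on every $1$-dimensional face.

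Suppose $i\ge2$ is least such that $\alpha$ is nonzero on some $i$-dimensional face. The equation $\hat\delta^2=0$ says that $\alpha$ restricts to a cellular $i$-cocycle. The cube is contractible, so this is the coboundary of an $(i-1)$-cochain $\beta$. Conjugation by $1+\sum\beta_{u,v}\Sigma_{u,v}$ gives a differential of the same form, whose coefficients vanish in dimensions $2,\dots,i$. After finitely many steps we reach $\dBN$.

Let $G$ be the product of the conjugating maps, and put $\Phi=G\,\Theta^{n+1}f$. This is a filtered chain map, and $\Phi+1$ strictly raises $\gr_h$, so $\Phi$ is invertible. Each of $f$, $\hat\delta$, $\kappa$ and $\Sigma_{u,v}$ keeps the label $x_-=e_2$ on any edge that carries it, so $\Phi$ does too.
\end{proof}

\begin{corollary}\label{cor:formula}
The canonical class of Definition~\ref{def:s} is well defined, and
\[
s_{r,t}(L,o)=(1-r)\,\sBN_t(L,o).
\]
\end{corollary}

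\begin{proof}
The inverse $\Phi^{-1}=\sum_{j\geq0}(\Phi+1)^j$ has the same filtration and label properties as $\Phi$. So $\Phi^{-1}g(o)$ is a cycle of the required form. If $w$ is another, then $\Phi w+g(o)$ is a Bar-Natan cycle with $\gr_h>0$. It is supported on colorings that have $\ca$ wherever $g(o)$ does. Such a coloring either has a monochrome crossing or agrees with $g(o)$ at every crossing, so these summands have homology only in degree $0$. Hence $\Phi w$ is homologous to $g(o)$.

Since $\Phi$ and $\Phi^{-1}$ are filtered, $s_{r,t}$ can be computed from $[g(o)]$ in the Bar-Natan complex. That complex is graded by $\gr_h$, so we may discard the terms of a representative with $\gr_h\neq0$. On the remaining terms, $\gr_{r,t}=(1-r)(\gr_q-t\,\gr_k)$.
\end{proof}

\begin{remark}
For a knot, Bar-Natan homology lies in degree $0$, so the condition on the edge labels of $z$ after Definition~\ref{def:s} can be dropped. For a link, dropping it and maximizing over all $z$ gives the same number $s_{r,t}$, again by discarding the terms with $\gr_h\ne0$.
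\end{remark}

\subsection{Behavior under cobordisms}\label{sec:cob}

From now on we use only the Bar-Natan complex. A birth induces $y\mapsto y\otimes x_+$. A death induces $y\otimes x_-\mapsto y$ and $y\otimes x_+\mapsto0$. A saddle induces the merge or split map on each resolution. A Reidemeister move induces a homotopy equivalence whose entries are sums of cobordisms inside the disk of the move. These entries have quantum degree $0$ when a cobordism is weighted by its Euler characteristic \cite[Sections 4.3, 6 and 9.3]{BN}. Let $\phi_F$ be the composite of these maps along a movie for $F$, and carry the shading along the movie.

\begin{proposition}\label{prop:cob}
With the notation of Theorem~\ref{thm:main}(5), the map $\phi_F$ changes $\gr_q-t\,\gr_k$ by at least $a_0-a_1+b_0(1-t)$. If every component of $F$ meets $L$, then $\phi_F[g(o)]=[g(o')]$.
\end{proposition}

\begin{proof}
An annular birth or death has degree $1$, and a non-annular one has degree $1-t$. A saddle has degree at least $-1$, by Lemma~\ref{lem:euler} with the shift by the index removed. A cobordism inside a disk missing the basepoints is composed of saddles and annular births and deaths, so its degree is at least its Euler characteristic. Hence annular Reidemeister maps have degree at least $0$. Adding these bounds proves the first claim.

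A Reidemeister map is an isomorphism on homology and keeps the colors outside its disk. These colors determine the orientation, so the map matches the corresponding canonical classes. A birth sends a canonical generator to the sum of its two extensions, since $x_+=\ca+\cb$. A death sends it to its restriction. A saddle sends it to the corresponding canonical generator if the orientation extends over the saddle, and to zero otherwise. So $\phi_F[g(o)]$ is the sum of the canonical classes of $L'$ induced by the orientations of $F$ that extend $o$. If every component meets $L$, there is exactly one such orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:formula}, $s_{r,t}=(1-r)\sBN_t$ for every diagram and every orientation of its arcs. Applying Proposition~\ref{prop:cob} to a representative of $[g(o)]$ of greatest grading gives
\begin{equation}\label{eq:cob}
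\sBN_t(L',o')\ \ge\ \sBN_t(L,o)+a_0-a_1+b_0(1-t)
\end{equation}
whenever every component of $F$ meets $L$.
\begin{enumerate}
\item Apply \eqref{eq:cob} to an annular isotopy and to its reverse.

\item By definition, $s_{\F_2}(L)-1$ is the largest $j$ such that every Bar-Natan homology class has a representative with $\gr_q\ge j$ \cite{MTV,LS}. The homology is spanned by $[g(o)]$ and $[g(-o)]$. The filtered involution $\iota$ exchanges them, so both have grading $\sBN_0(L,o)$. Hence $j=\sBN_0(L,o)=s_{0,0}(L,o)$.

\item The dependence on $r$ is linear. The function $\sBN_t$ is a maximum, over finitely many cycles, of minima of finitely many affine functions $\gr_q(y)-t\,\gr_k(y)$. So it is piecewise linear, and each of its slopes is $-\gr_k(y)$ for some generator $y$.

\item Choose a diagram that meets an arc from $\mathbb X$ to $\mathbb O$ in $\omega$ points. In each resolution, the number of nontrivial circles is at most $\omega$ and has the parity of $\omega$. So $\gr_k(y)\in\{-\omega,-\omega+2,\dots,\omega\}$ for every generator $y$, and the claim follows from (3).

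\item Multiply \eqref{eq:cob} by $1-r$. For the absolute value, apply it also to the reversed movie, which has the same $a_0$, $a_1$ and $b_0$.

\item An annular concordance has $b_0=0$ and $a_0-a_1=\chi(F)=0$, and each of its components meets both ends. Apply (5). \qedhere
\end{enumerate}
\end{proof}

\end{document}
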